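\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{observation}[teo]{Observation}

\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Z}{\ensuremath{\overline{\mathsf{ZF}}}}
\newcommand{\Ext}{\ensuremath{\overline{\mathsf{Extensionality}}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\VA}{\mathbf{V}^{(\A)}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\co}{\mathsf{Cobounded}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\tv}[1]{\lVert #1\rVert}
\newcommand{\pre}[2]{[\,#1\preceq #2\,]}
\newcommand{\eqv}[2]{[\,#1\approx #2\,]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
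\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\n}{{\sim}}

\title{$\ZF$ and its algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jockwich Martinez, Tarafder and Venturi proved that ultra-designated $\co$-algebras yield paraconsistent models of $\Z$, a classically equivalent form of $\ZF$. They asked for an algebraic description of all the algebras that yield models of $\Z$. We give a necessary and sufficient condition for the algebras whose connectives are classical on $\{\zero,\one\}$ and whose negation-free logic is classical. Nothing else is assumed about negation. The answer is built from four three-valued algebras, and all the resulting models satisfy Leibniz's law and the Axiom of Choice. The characterization extends to intuitionistic negation-free logic when the algebra is finite or its negation is stable. With no assumption on the connectives, the problem is undecidable even for finite algebras.
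\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Boolean-valued universe of Scott, Solovay and Vop\v{e}nka can be built over any complete lattice that carries an implication and a negation. Complete Boolean algebras give models of $\ZFC$ \cite{Bell}, and complete Heyting algebras give models of intuitionistic $\ZF$ \cite{Grayson}. L\"owe and Tarafder \cite{LT} found a three-valued algebra $\mathrm{PS}_3$ whose universe is paraconsistent and validates the negation-free fragment of $\ZF$.

The restriction to negation-free formulas was removed by Jockwich Martinez, Tarafder and Venturi \cite{JTV}. They added contrapositive clauses to the interpretation of equality and to the axiom of Extensionality, and called the resulting theory $\Z$. Their main theorem says that $\Z$ is valid over every ultra-designated $\co$-algebra \cite[Theorem 3.17]{JTV}. They leave the Axiom of Choice aside, and their Question 4 asks whether the class of all structures validating $\Z$ under this interpretation can be described algebraically.

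In this paper, we replace their sufficient condition by a much weaker one, and we prove a converse. To a complete Heyting algebra $H$ and two elements $\alpha,\beta\in H$ we associate an explicit algebra $\T(H,\alpha,\beta)$. Suppose that the connectives of an algebra $\A$ are classical on $\{\zero,\one\}$, and that classical positive logic is sound for $\A$ with the designated set $D$. Theorem \ref{main} then gives the following.
\begin{quote}
\emph{$\Z$ is valid in $\VA$ if and only if there is a complete homomorphism from $\A$ into some $\T(H,\alpha,\beta)$, with $H$ Boolean, which sends only elements of $D$ to designated elements. In that case Leibniz's law and the Axiom of Choice are valid too.}
\end{quote}
The theorem of \cite{JTV} is the `if' direction for the two-element $H$, with $\alpha=0$ and $\beta=1$. Allowing every $H$, we obtain the same characterization of $\Z$ for intuitionistic positive logic with a stable negation. It covers Boolean-valued, Heyting-valued and $\co$-algebra-valued models at once. A second form of the condition also decides the finite algebras whose negation is not stable.

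Some assumption on the connectives is unavoidable. By Theorem \ref{undecidable}, no algorithm decides whether an arbitrary finite algebra validates $\Z$. In this sense, the unrestricted form of Question 4 has a negative answer.

We fix the setting in \S 1, and in \S 2 we introduce the algebraic conditions and state the main theorem. Sufficiency is proved in \S 3. Necessity, which is the harder direction, is proved in \S 4. In \S 5 we draw some consequences, and in \S 6 we examine the hypotheses. We compare our results with earlier work in \S 7, and \S 8 records the cases that remain open.

\section{Algebra-valued models}

\subsection{Algebras and the assignment function}

We work in $\ZFC$. An \emph{algebra} $\A$ is a complete distributive lattice with a binary operation $\Rightarrow$ and a unary operation $^*$. Only finite distributivity is assumed. A \emph{designated algebra} is a pair $(\A,D)$, where $D$ is a proper filter of $\A$. A \emph{complete homomorphism} preserves $\Rightarrow$, $^*$, and all meets and joins. We put
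\[a\supset b=(a\Rightarrow b)\wedge(b^*\Rightarrow a^*),\]
and $\varphi\supset\psi$ abbreviates the formula $(\varphi\to\psi)\wedge(\neg\psi\to\neg\varphi)$.

The class $\VA$ of \emph{names} is defined recursively: a name is a function $u$ from a set of names into $\A$. We call $u(x)$ the \emph{weight} of $x$ in $u$. We use only the assignment function denoted by $\val{\cdot}_{\mathrm{PA}}$ in \cite{JTV}:
\begin{align*}
\val{u\in v}&=\bigvee_{x\in\dom(v)}\big(v(x)\wedge\val{x=u}\big),\\
\val{u=v}&=\bigwedge_{x\in\dom(u)}\big(u(x)\supset\val{x\in v}\big)\wedge\bigwedge_{y\in\dom(v)}\big(v(y)\supset\val{y\in u}\big).
\end{align*}
The symbols $\top,\bot,\wedge,\vee,\to,\neg,\forall,\exists$ are interpreted by $\one,\zero,\wedge,\vee,\Rightarrow,{}^*,\bigwedge,\bigvee$. A sentence $\varphi$ is \emph{valid}, written $\VA\models_D\varphi$, if $\val\varphi\in D$. Notice that $\val{u=v}=\val{v=u}$.

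For a set $X$ of names, $\widehat X$ is the name with domain $X$ and constant weight $\one$. For a set $x$, the name $\check x$ gives weight $\one$ to each $\check y$ with $y\in x$. For $a\in\A$ we put $s_a=\{\pr\varnothing a\}$, so that $\val{\varnothing\in s_a}=a$.

\begin{defi}
An algebra is \emph{normal} if $\{\zero,\one\}$ is closed under $\Rightarrow$ and $^*$, and these operations have their classical tables there.
\end{defi}

A name is \emph{crisp} if its weights are hereditarily in $\{\zero,\one\}$. A crisp name denotes a set, obtained by hereditarily discarding the elements of weight $\zero$. Over a normal algebra, atomic formulas about crisp names receive their classical truth-values. Adding to $\check x$ the name $\pr xi\check{\ }$ with weight $\zero$ gives a crisp name $\check x_i$. These \emph{copies} of $\check x$ all denote $x$, and they are distinct from each other and from $\check x$.

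\subsection{The axioms}

The theory $\Z$ consists of the following axioms. Every instance of a scheme is universally closed in its parameters.\footnote{In $\Ext$ and \textsf{Foundation} the brackets are placed as in the proof of \cite[Theorem 3.17]{JTV}.}
{\allowdisplaybreaks
\begin{align*}
&\forall x\forall y\big(\forall z((z\in x\leftrightarrow z\in y)\wedge(\neg z\in x\leftrightarrow\neg z\in y))\to x=y\big)\tag{$\Ext$}\\
&\forall x\forall y\exists z\forall w\big(w\in z\leftrightarrow(w=x\vee w=y)\big)\tag{\textsf{Pairing}}\\
&\exists x\big(\exists y(\forall z\,\neg z\in y\wedge y\in x)\wedge\forall w(w\in x\to\exists u(u\in x\wedge w\in u))\big)\tag{\textsf{Infinity}}\\
&\forall x\exists y\forall z\big(z\in y\leftrightarrow\exists w(w\in x\wedge z\in w)\big)\tag{\textsf{Union}}\\
&\forall x\exists y\forall z\big(z\in y\leftrightarrow z\subseteq x\big)\tag{\textsf{Power Set}}\\
&\forall x\exists y\forall z\big(z\in y\leftrightarrow(z\in x\wedge\varphi(z))\big)\tag{\textsf{Separation}}\\
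&\forall x\big(\forall v(v\in x\to\exists u\,\varphi(v,u))\\*
&\qquad\to\exists w\forall v(v\in x\to\exists u(u\in w\wedge\varphi(v,u)))\big)\tag{\textsf{Collection}}\\
&\forall x\big(\forall y(y\in x\to\varphi(y))\to\varphi(x)\big)\to\forall x\,\varphi(x)\tag{\textsf{Foundation}}
\end{align*}}%
Here $z\subseteq x$ stands for $\forall w(w\in z\to w\in x)$. \emph{Leibniz's law} is the scheme
\[\forall x\forall y\big((x=y\wedge\varphi(x))\to\varphi(y)\big).\]
We take the Axiom of Choice in Zermelo's form:
\begin{align*}
&\forall x\big(\forall y\forall y'\forall z((y\in x\wedge y'\in x\wedge z\in y\wedge z\in y')\to y=y')\tag{\textsf{Choice}}\\
&\qquad\to\exists c\forall y\big((y\in x\wedge\exists z\,z\in y)\\
&\qquad\qquad\to\exists z(z\in y\wedge z\in c\wedge\forall z'((z'\in y\wedge z'\in c)\to z'=z))\big)\big).
\end{align*}

\subsection{Positive logic and Heyting maps}

Call a family $(a_i)_{i\in I}$ of elements of $\A$ \emph{designated} if $\bigwedge_i a_i\in D$. Thus the universal closure of a formula is valid exactly when the family of its values is designated. The next definition says that the usual axioms and rules for $\wedge,\vee,\to,\forall,\exists$ are sound.

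\begin{defi}
A designated algebra $(\A,D)$ is \emph{positive} if the following hold.
\begin{enumerate}
\item[(L1)] If the families $(a_i)$ and $(a_i\Rightarrow b_i)$ are designated, then so is $(b_i)$.
\item[(L2)] There is an element of $D$ below all values of the Hilbert axioms of positive intuitionistic propositional logic, and below all elements
\[\bigwedge_i(a\Rightarrow b_i)\Rightarrow\Big(a\Rightarrow\bigwedge_ib_i\Big)\quad\text{and}\quad\bigwedge_i(a_i\Rightarrow b)\Rightarrow\Big(\bigvee_ia_i\Rightarrow b\Big)\]
with a non-empty index set.
\end{enumerate}
A positive $(\A,D)$ is \emph{classical} if the family of all $((a\Rightarrow b)\Rightarrow a)\Rightarrow a$ is designated. It is \emph{stable} if the family of all $((a^*\Rightarrow\zero)\Rightarrow\zero)\Rightarrow a^*$ is designated.
\end{defi}

Being classical puts no constraint on $^*$, so a classical designated algebra may be paraconsistent.

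In a Heyting algebra $H$ we write $\to$ for the implication and $\n h$ for $h\to0$. An element $h$ is \emph{regular} if $\n\n h=h$, and \emph{dense} if $\n h=0$.

\begin{defi}
A \emph{Heyting map} is a map $\pi$ from $\A$ into a complete Heyting algebra $H$ which preserves all meets and joins and satisfies $\pi(a\Rightarrow b)=\pi a\to\pi b$. It is \emph{sound} for $D$ if $\pi a=1$ implies $a\in D$. We write $\tv\varphi$ for $\pi\val\varphi$.
\end{defi}

If $D=\pi^{-1}(1)$ for a Heyting map $\pi$, then $(\A,D)$ is clearly positive. The following lemma reduces every positive designated algebra to this case. Its proof uses self-application, in the manner of the fixed-point combinator in Miquel's implicative algebras \cite{Miquel}.

\begin{lemma}\label{principal}
If $(\A,D)$ is positive and $d\in D$, then there is a sound surjective Heyting map $\pi$ with $\pi d=1$.
\end{lemma}

\begin{proof}
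We may assume that $d$ witnesses (L2). For $y\in\A$ let
\[S(y)=\{d\}\cup\{b: y\le a\wedge(a\Rightarrow b)\text{ for some }a\},\qquad F(y)=\bigwedge S(y).\]
By (L1) and (L2), every derivation of positive logic can be carried out on designated families. So the family of all $y\Rightarrow d$ is designated, and so is the family of all $(y\wedge a\wedge(a\Rightarrow b))\Rightarrow b$. Together they contain every $y\Rightarrow b$ with $b\in S(y)$. It follows that the family $(y\Rightarrow F(y))_y$ is designated, and hence
\[w=\bigwedge_y\big(y\Rightarrow F(F(y))\big)\in D.\]
Put $p=F(w)$. Then $p\in D$ by (L1), and $p\le d$. Since $w\le w\wedge(w\Rightarrow F(p))$, we have $F(p)\in S(w)$, that is, $p\le F(p)$. Therefore the filter $P=\{a:p\le a\}\subseteq D$ is closed under modus ponens. It is also closed under all meets, and it contains the elements listed in (L2).

By the Lindenbaum--Tarski argument, the relation $a\Rightarrow b\in P$ is a preorder, its quotient $H$ is a Heyting algebra, and the quotient map $\pi$ preserves $\wedge,\vee,\Rightarrow$ and has $\pi^{-1}(1)=P$. The two infinitary axioms of (L2) show that $\pi$ preserves all meets and joins. In particular, $H$ is complete.
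\end{proof}

By decreasing $d$, we can make $H$ Boolean when $(\A,D)$ is classical, and we can make every $\pi(a^*)$ regular when it is stable. In particular, classical implies stable.

\section{Admissible maps and the algebras $\T(H,\alpha,\beta)$}

\subsection{Admissible maps}

Given a Heyting map $\pi$, put $\nu a=\pi(a^*)$ and
\[\pre ab=\pi(a\supset b)=(\pi a\to\pi b)\wedge(\nu b\to\nu a),\qquad\eqv ab=\pre ab\wedge\pre ba.\]
Then $\pre aa=1$ and $\pre ab\wedge\pre bc\le\pre ac$. We write $a\preceq b$ or $a\approx b$ when the corresponding bracket equals $1$. An element $e\in\A$ is \emph{consistent} if $\pi e\wedge\nu e=0$.

\begin{defi}
A Heyting map is \emph{admissible} if the following hold for all elements and all families of elements of $\A$:
\begin{enumerate}
\item[(A1)] $\pre{\bigvee_ia_i}b=\bigwedge_i\pre{a_i}b$;
\item[(A2)] $\pre a{\bigwedge_ib_i}=\bigwedge_i\pre a{b_i}$;
\item[(A3)] $\eqv ab\le\eqv{a^*}{b^*}$ and $\eqv a{a'}\wedge\eqv b{b'}\le\eqv{(a\Rightarrow b)}{(a'\Rightarrow b')}$;
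\item[(A4)] $\n\pi a\le\nu a$;
\item[(A5)] every element $a\supset b$ is consistent;
\item[(A6)] $e\wedge\bigvee_ia_i\preceq\bigvee_i(e\wedge a_i)$ whenever $e$ is consistent.
\end{enumerate}
It is \emph{weakly admissible} if these hold with \textup{(A2)} restricted to finite families, and if moreover every meet of elements of the form $a\supset b$ is consistent.
\end{defi}

\begin{lemma}\label{basic}
Every admissible map is weakly admissible. A weakly admissible map has the following properties.
\begin{enumerate}
\item[(i)] If $a\le b$, then $a\preceq b$.
\item[(ii)] $\bigwedge_i\pre{a_i}{b_i}\le\pre{\bigvee_ia_i}{\bigvee_ib_i}$. The same holds for meets, whenever \textup{(A2)} holds for the family $(b_i)$.
\item[(iii)] $\nu\one=0$ and $\pre\one a=\pi a\wedge\n\nu a$.
\item[(iv)] If $e$ is consistent, then $\pre ae=\pi a\to\pi e$. This applies to every $e=\val{u=v}$.
\end{enumerate}
\end{lemma}

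\begin{proof}
If $a\le b$, then $1=\pre{a\vee b}b\le\pre ab$ by (A1). This is (i), and (ii) follows from (i), (A1) and (A2). The element $\one\supset\one$ is consistent and $\pi$ sends it to $1$. Hence $\nu\one\le\nu(\one\supset\one)=0$, which gives (iii). So $e$ is consistent exactly when $\pre\one e=\pi e$, and under (A2) this property is preserved by meets. This proves the first assertion. Finally, for consistent $e$ we have $(\pi a\to\pi e)\wedge\nu e\le\n\pi a\le\nu a$, which gives (iv).
\end{proof}

\subsection{The algebras $\T(H,\alpha,\beta)$}

\begin{defi}
Let $H$ be a complete Heyting algebra and $\alpha,\beta\in H$. The algebra $\T(H,\alpha,\beta)$ consists of the pairs $(p,t)\in H^2$ such that $t$ is regular and $t\le\n\n p$. It is ordered coordinatewise, and
\begin{align*}
(p,t)^*&=\big(\n t,\ \n\n(\n p\vee(\alpha\wedge\n t))\big),\\
(p,t)\Rightarrow(p',t')&=\big(p\to p',\ \n\n((p\to p')\wedge(\beta\vee(t\to t')))\big).
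\end{align*}
Its designated elements are the pairs $(1,t)$.
\end{defi}

One can read $p$ as the extent to which a sentence is true, and $t$ as the extent to which it is not false. Joins and meets are given by
\[\bigvee_i(p_i,t_i)=\Big(\bigvee_ip_i,\ \n\n\bigvee_it_i\Big),\qquad\bigwedge_i(p_i,t_i)=\Big(\bigwedge_ip_i,\ \bigwedge_it_i\wedge\n\n\bigwedge_ip_i\Big).\]
Finite meets are computed coordinatewise, and they distribute over all joins.

\textbf{Example 1}. For $H=2=\{0,1\}$ we get the chain $\zero<\frac12<\one$, where $\frac12=(1,0)$, with the following operations.
\[
\begin{array}{c|ccc}
\Rightarrow&\one&\frac12&\zero\\[2pt]\hline
\one&\one&(1,\beta)&\zero\\
\frac12&\one&\one&\zero\\
\zero&\one&\one&\one
\end{array}
\qquad\qquad
\begin{array}{c|c}
a&a^*\\[2pt]\hline
\one&\zero\\
\frac12&(1,\alpha)\\
\zero&\one
\end{array}
\]
There are four such algebras, and $\T(2,0,1)$ is $\mathrm{PS}_3$. When $H$ is Boolean, $\alpha$ and $\beta$ cut it into four factors, and $\T(H,\alpha,\beta)$ is a product of Boolean powers of these four algebras.

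\textbf{Example 2}. For every $H$, the map $h\mapsto(h,\n\n h)$ is a complete homomorphism from $H$, with $h^*=\n h$, into $\T(H,\alpha,\beta)$. The larger algebra is paraconsistent whenever $0\ne1$, since $(1,0)$ and $(1,0)^*$ are both designated.

\begin{teo}\label{representation}
\textup{(i)} If $f:\A\to\T(H,\alpha,\beta)$ is a complete homomorphism, then its first coordinate is an admissible map.

\textup{(ii)} Suppose that $\A$ is normal, $\pi:\A\to H$ is admissible, and every $\nu a$ is regular. Then $f(a)=(\pi a,\n\nu a)$ is a complete homomorphism into $\T(H,\alpha,\beta)$ for some $\alpha,\beta\in H$.
\end{teo}

\begin{proof}
(i) Admissibility is inherited along complete homomorphisms, so we may take $f$ to be the identity. For $a=(p,t)$ and $a'=(p',t')$ we have
\[\nu a=\n t,\qquad\pre a{a'}=(p\to p')\wedge(t\to t').\]
Condition (A1) holds because second coordinates are regular. Condition (A2) holds because $t\le\n\n p$ gives $(p\to\bigwedge_ip_i)\le(t\to\n\n\bigwedge_ip_i)$. Condition (A3) holds because the operations are given by Heyting polynomials. Conditions (A4) and (A6) are immediate.

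For (A5), notice that $(p,t)$ is consistent exactly when $p\le t$. The second coordinate of $a\Rightarrow a'$ is at least $\pre a{a'}$, and $\pre a{a'}\le\pre{(a')^*}{a^*}$. Hence the second coordinate of $a\supset a'$ is at least $\pre a{a'}$, which is its first coordinate.

(ii) Put $\tau a=\n\nu a$. Then $\nu a=\n\tau a$, and $\tau a\le\n\n\pi a$ by (A4). So $f$ has the right range, and only second coordinates need checking. We shall use that two regular elements are equal if they agree below each member of a set with dense join.

\emph{Meets.} With $p=\bigwedge_i\pi a_i$, condition (A2) and Lemma \ref{basic}(iii) give $p\wedge\tau\bigwedge_ia_i=p\wedge\bigwedge_i\tau a_i$. Now apply $\n\n$.

\emph{Joins.} Let $a=\bigvee_ia_i$ and $k=\bigwedge_i\nu a_i$, so that $\nu a\le k$. For each $j$ we have $k\wedge\pi a_j\le\bigwedge_i\pre{a_i}{a_j}=\pre a{a_j}$, and hence $k\wedge\pi a_j\le\nu a$. With (A4) this gives $k\wedge(\pi a\vee\n\pi a)\le\nu a$. By regularity $k=\nu a$, so $\tau a=\n\n\bigvee_i\tau a_i$.

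\emph{Negation.} Put $\gamma a=\pi a\wedge\nu a$ and
\[\alpha=\bigvee_a\big(\gamma a\wedge\tau(a^*)\big),\qquad\beta=\bigvee_a\big(\gamma a\wedge\tau(\one\Rightarrow a)\big).\]
Since $\gamma a\wedge\gamma b\le\eqv ab$, condition (A3) shows that, below $\gamma a$, the element $\tau(a^*)$ agrees with $\n\n\alpha$ and $\tau(\one\Rightarrow a)$ agrees with $\n\n\beta$. The three elements
\[\n\pi a=\eqv a\zero,\qquad\gamma a,\qquad\pi a\wedge\tau a=\eqv a\one\]
have dense join. Below them, $\tau(a^*)$ agrees with $1$, $\n\n\alpha$ and $0$ respectively, by (A3) and normality. The same is true of the second coordinate of $f(a)^*$.

\emph{Implication.} Intersecting the three elements for $a$ with those for $b$, we see that $\pre ab$, $\n(\pi a\to\pi b)$ and $\eqv a\one\wedge\gamma b$ have dense join. Below them, $\tau(a\Rightarrow b)$ agrees with $1$, $0$ and $\n\n\beta$ respectively. Indeed, (A5) gives $\pre ab\le\tau(a\supset b)\le\tau(a\Rightarrow b)$, while the other two cases follow from (A4) and (A3). The same is true of the second coordinate of $f(a)\Rightarrow f(b)$.
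\end{proof}

\subsection{The main theorem}

\begin{teo}\label{main}
Let $(\A,D)$ be a designated algebra.
\begin{enumerate}
\item[(i)] If there is a sound admissible map $\A\to H$, then $\Z$ and Leibniz's law are valid in $\VA$. If $H$ is Boolean, then so is $\mathsf{Choice}$.
\item[(ii)] If $(\A,D)$ is normal and positive and $\VA\models_D\Z$, then there is a sound weakly admissible map. If $\A$ is finite, this map is admissible.
\item[(iii)] If $(\A,D)$ is normal and stable, then the following are equivalent:
\begin{enumerate}
\item[(a)] $\VA\models_D\Z$;
\item[(b)] there is a sound admissible map;
\item[(c)] there is a complete homomorphism $f:\A\to\T(H,\alpha,\beta)$, for some $H,\alpha,\beta$, such that $a\in D$ whenever $f(a)$ is designated.
\end{enumerate}
If $(\A,D)$ is classical, then $H$ can be taken Boolean, so these conditions imply the validity of $\mathsf{Choice}$.
\end{enumerate}
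\end{teo}

\section{Validity of the axioms}\label{sufficiency}

In this section we prove Theorem \ref{main}(i). For use in \S\ref{sharp}, we assume a little less than admissibility: $\pi:\A\to H$ is weakly admissible, and (A2) holds for each family $(\val{\varphi(x)})_{x\in\VA}$, where $\varphi$ is a formula with parameters.

\subsection{Equality and Leibniz's law}

\begin{lemma}\label{equality}
For all names $u,v,w,z$:
\begin{enumerate}
\item[(i)] $\tv{u=u}=1$, and $u(x)\preceq\val{x\in u}$ for $x\in\dom(u)$;
\item[(ii)] $\tv{u=v}\wedge\tv{v=w}\le\tv{u=w}$;
\item[(iii)] $\tv{v=w}\le\pre{\val{z\in v}}{\val{z\in w}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction and Lemma \ref{basic}(iv), $\one\preceq\val{x=x}$ for $x\in\dom(u)$. Hence $u(x)\preceq u(x)\wedge\val{x=x}\le\val{x\in u}$, and so $\tv{u=u}=1$.

(ii) and (iii). Suppose that (ii) holds for all triples from a set $X$ which contains $z$ and includes $\dom(v)$ and $\dom(w)$. For $y\in\dom(v)$, condition (A6) and Lemma \ref{basic} give
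\[\val{y\in w}\wedge\val{y=z}\preceq\bigvee_{t\in\dom(w)}\big(w(t)\wedge\val{t=y}\wedge\val{y=z}\big)\preceq\val{z\in w}.\]
Therefore
\[\tv{v=w}\le\pre{v(y)}{\val{y\in w}}\le\pre{v(y)\wedge\val{y=z}}{\val{z\in w}},\]
and (A1) gives (iii) for $v,w,z$. If also $\dom(u)\subseteq X$, then for $x\in\dom(u)$ we get
\[\tv{u=v}\wedge\tv{v=w}\le\pre{u(x)}{\val{x\in v}}\wedge\pre{\val{x\in v}}{\val{x\in w}}\le\pre{u(x)}{\val{x\in w}}.\]
The same holds with $u$ and $w$ exchanged, so (ii) holds for $u,v,w$. Induction on rank now proves (ii) for all names, and (iii) follows.
\end{proof}

\begin{lemma}\label{leibniz}
For every formula $\varphi(x_1,\dots,x_k)$ and all names $u_i,v_i$,
\[\bigwedge_i\tv{u_i=v_i}\le\eqv{\val{\varphi(\vec u)}}{\val{\varphi(\vec v)}}.\]
\end{lemma}

\begin{proof}
In an atomic formula we may change one argument at a time. For $z\in x$ use Lemma \ref{equality}(iii). For $x=z$ use Lemma \ref{equality}(ii) and Lemma \ref{basic}(iv). The case $x\in z$ follows from this one by Lemma \ref{basic}(ii). The induction steps for $\wedge,\vee,\exists,\forall$ are given by Lemma \ref{basic}(ii), and those for $\neg,\to$ by (A3).
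\end{proof}

Thus $\pi$ sends the value of each instance of Leibniz's law to $1$. In particular, $\tv{x=z}\wedge\tv{\varphi(x)}=\tv{x=z}\wedge\tv{\varphi(z)}$. Together with Lemma \ref{equality}(i), this gives
\begin{equation}\tag{BQ}
\begin{aligned}
\tv{\forall x(x\in u\to\varphi(x))}&=\bigwedge_{x\in\dom(u)}\big(\pi u(x)\to\tv{\varphi(x)}\big),\\
\tv{\exists x(x\in u\wedge\varphi(x))}&=\bigvee_{x\in\dom(u)}\big(\pi u(x)\wedge\tv{\varphi(x)}\big).
\end{aligned}
\end{equation}

\subsection{The axioms of $\Z$ and Choice}

Apart from \textsf{Power Set}, the verification follows the usual pattern for Boolean-valued models \cite{Bell}.

\begin{teo}\label{axioms}
We have $\tv\varphi=1$ for every axiom $\varphi$ of $\Z$. If $H$ is Boolean, then also $\tv{\mathsf{Choice}}=1$.
\end{teo}

\begin{proof}
$\Ext$: The antecedent for $u,v$ is sent to $\bigwedge_z\eqv{\val{z\in u}}{\val{z\in v}}$. By Lemma \ref{equality}(i), this lies below each $\pre{u(x)}{\val{x\in v}}$ and each $\pre{v(y)}{\val{y\in u}}$. So it lies below $\tv{u=v}$.

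\smallskip
\textsf{Pairing}: The name $\widehat{\{x,y\}}$ is a witness.

\smallskip
\textsf{Infinity}: By (A4), $\tv{\forall z\,\neg z\in\varnothing}=\nu\zero=1$. By Lemma \ref{equality}(i), $\tv{\check y\in\check x}=1$ whenever $y\in x$. So $\check\omega$ is a witness, by (BQ).

\smallskip
\textsf{Separation}: Put $y(t)=x(t)\wedge\val{\varphi(t)}$ for $t\in\dom(x)$. By Leibniz's law,
\[\tv{z\in y}=\bigvee_t\big(\pi x(t)\wedge\tv{\varphi(t)}\wedge\tv{t=z}\big)=\tv{z\in x}\wedge\tv{\varphi(z)}.\]

\smallskip
\textsf{Union}: Let $X=\bigcup_{w\in\dom(x)}\dom(w)$. By (BQ), $\tv{\exists w(w\in x\wedge z\in w)}\le\tv{z\in\widehat X}$. Now apply \textsf{Separation} to $\widehat X$.

\smallskip
\textsf{Power Set}: For a name $z$ and a set $U$ of names, let $z^U$ be the name with domain $U$ and weights $z^U(t)=\val{t\in z}$. Given $x$, let $X$ be as in \textsf{Union}. Let $Y$ be the set of all names with domain $X$, and $W$ the set of all names with domain $Y$.

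For $p\in\dom(x)$ and any name $w$, Lemma \ref{equality}(i) and (iii) give $\tv{p=p^X}=1$ and $\tv{w=p}\le\tv{w^X=p^X}$. By transitivity,
\[\tv{w\in x}\le\tv{w=w^X}.\]
Now let $z$ be any name, let $w\in\dom(z)$, and put $e=\val{w=w^X}$. Since $w^X\in Y$, we have $\val{w\in z^Y}\ge\val{w^X\in z}\wedge e\ge z(w)\wedge e$. Therefore
\[\pre{z(w)}{\val{w\in z^Y}}\ge\pre{z(w)}{z(w)\wedge e}=\pi z(w)\to\pi e\ge\tv{z\subseteq x}.\]
The conjuncts of $\tv{z=z^Y}$ indexed by $Y$ are equal to $1$. So $\tv{z\subseteq x}\le\tv{z=z^Y}\le\tv{z\in\widehat W}$, and we apply \textsf{Separation} to $\widehat W$.

\smallskip
\textsf{Collection}: Since $H$ is a set, there is a set $U$ of names such that, for each $v\in\dom(x)$, every value $\tv{\varphi(v,u)}$ is attained with $u\in U$. By (BQ), $\widehat U$ is a witness.

\smallskip
\textsf{Foundation}: Let $h\in H$ be the value of the antecedent. If $h\le\tv{\varphi(y)}$ for all $y\in\dom(x)$, then (BQ) gives $h\le\tv{\varphi(x)}$. By induction, $h\le\tv{\forall x\,\varphi(x)}$.

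\smallskip
\textsf{Choice}: Let $H$ be Boolean. Fix $x$, and let $h\in H$ be the value of the antecedent. Enumerate the set $X$ above as $(z_\xi)_{\xi<\lambda}$, and for $y\in\dom(x)$ put
\[k(y,\xi)=\tv{z_\xi\in y}\wedge\n\bigvee_{\eta<\xi}\tv{z_\eta\in y}.\]
For fixed $y$ these elements are pairwise disjoint, with join $\tv{\exists z\,z\in y}$. The range of $\pi$ is a complete subalgebra of $H$. So there is a name $c$ with domain $X$ such that
\[\pi c(z_\xi)=\bigvee_{y\in\dom(x)}\big(\pi x(y)\wedge k(y,\xi)\big).\]
Let $l=h\wedge\pi x(y)\wedge k(y,\xi)$. Then $l\le\tv{z_\xi\in y\wedge z_\xi\in c}$. For $y'\in\dom(x)$ and $\eta<\lambda$, the element $l\wedge\pi x(y')\wedge k(y',\eta)\wedge\tv{z_\eta\in y}$ lies below $\tv{y=y'}$. By Leibniz's law it lies below $k(y,\eta)\wedge k(y,\xi)$, so it is $0$ unless $\eta=\xi$. By (BQ) for $c$,
\[l\le\tv{\forall z'((z'\in y\wedge z'\in c)\to z'=z_\xi)}.\]
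Taking the join over $\xi$ and using (BQ) for $x$, we see that $h$ lies below the value of the consequent.
\end{proof}

When $\pi$ is sound, all these sentences are valid. This proves Theorem \ref{main}(i).

\section{From the axioms back to the algebra}\label{necessity}

In this section $\A$ is normal, and $\pi$ is a Heyting map which sends to $1$ the values of $\Ext$, of \textsf{Power Set}, and of the instances of \textsf{Separation} used below. All names occurring in formulas are treated as parameters, so only finitely many instances are used. If $(\A,D)$ is positive and validates $\Z$, Lemma \ref{principal} therefore provides such a map which is sound.

\subsection{Separation implies Leibniz's law}

At this point we do not even know that equality is transitive.

\begin{lemma}\label{separation}
We have $\tv{u=u}=1$ for every name $u$. The instances of $\mathsf{Separation}$ for $\varphi$ and $\neg\varphi$ imply
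\begin{equation}\tag{LL}
\tv{u=v}\le\eqv{\val{\varphi(u)}}{\val{\varphi(v)}}.
\end{equation}
Moreover, $\tv{u=v}\wedge\tv{v=w}\le\tv{u=w}$, and every $\val{u=v}$ is consistent.
\end{lemma}

\begin{proof}
Reflexivity is $\Ext$ with $x=y=u$. It gives $\pi y(t)\le\tv{t\in y}$ for $t\in\dom(y)$. Apply \textsf{Separation} to $\widehat{\{u\}}$. This shows that the elements
\[k_y=\tv{\forall z(z\in y\leftrightarrow(z=u\wedge\varphi(z)))}\]
have join $1$. For $t\in\dom(y)$ we have $k_y\wedge\pi y(t)\le\pi y(t)\wedge\tv{t=u}\le\tv{u\in y}$, and so $k_y\wedge\pi y(t)\le\tv{\varphi(u)}$. Hence
\[k_y\wedge\tv{v=u}\wedge\tv{\varphi(v)}\le k_y\wedge\tv{v\in y}\le k_y\wedge\bigvee_t\pi y(t)\le\tv{\varphi(u)}.\]
Take the join over $y$. Exchanging $u$ and $v$, and doing the same for $\neg\varphi$, we obtain (LL).

Transitivity follows from (LL) for $x=w$. Reflexivity for $\widehat{\{u\}}$ says that $\one\preceq\val{u=u}$, so $\nu\val{u=u}\le\nu\one=0$. By (LL), $\tv{u=v}\wedge\nu\val{u=v}\le\nu\val{u=u}=0$.
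\end{proof}

\subsection{Weak admissibility}

\begin{lemma}\label{weak}
The map $\pi$ is weakly admissible.
\end{lemma}

\begin{proof}
(A1): Let $a=\bigvee_ia_i$, and let $u$ give weight $a_i$ to the copy $\check0_i$ of $\varnothing$. Then $\val{\check0_i\in u}=a$, so reflexivity for $u$ gives $a_i\preceq a$. In particular, $c\le c'$ always implies $c\preceq c'$, and $\pre ab\le\bigwedge_i\pre{a_i}b$. For the converse, let $u'=u\cup\{\pr\varnothing b\}$. By (LL) for $\varnothing\in x$,
\[\bigwedge_i\pre{a_i}b=\tv{u'=s_b}\le\pre{a\vee b}b\le\pre ab.\]

\smallskip
(A3): We have $\tv{s_a=s_{a'}}=\eqv a{a'}$. Apply (LL) to the formulas $\neg\,\varnothing\in x$, $\varnothing\in x\to\varnothing\in s_b$ and $\varnothing\in s_b\to\varnothing\in x$. In the same way, the formula $\varnothing\in x\wedge\varnothing\in s_b$ gives
\begin{equation}\label{meetcong}
\eqv a{a'}\le\eqv{a\wedge b}{a'\wedge b}.
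\end{equation}

\smallskip
(A2) for finite families: By (A1) and \eqref{meetcong}, $\pre ab=\eqv{a\vee b}b\le\eqv a{a\wedge b}$. Likewise $\pre ac\le\eqv a{a\wedge c}\le\eqv{a\wedge b}{a\wedge b\wedge c}$. Hence $\pre ab\wedge\pre ac\le\pre a{b\wedge c}$. The reverse inequality and the case of the empty family follow from monotonicity.

\smallskip
(A4): For each ordinal $\xi$ let $z_\xi=\{\pr{\check\xi}a\}$, so that $\n\pi a\le\tv{z_\xi\subseteq\varnothing}$. By \textsf{Power Set}, the elements $k_y=\tv{\forall z(z\subseteq\varnothing\to z\in y)}$ have join $1$. Fix $y$. Since $H^{\dom(y)}$ is a set, there are $\xi\ne\eta$ with $\tv{t=z_\xi}=\tv{t=z_\eta}$ for all $t\in\dom(y)$. Then
\[k_y\wedge\n\pi a\le\bigvee_{t\in\dom(y)}\tv{t=z_\xi}\le\tv{z_\xi=z_\eta}\le\pre a\zero\le\nu a.\]
Take the join over $y$.

\smallskip
Consistency of $c=\bigwedge_{i\in I}(a_i\supset b_i)$: Let $v$ give weight $b_i$ to $\check\imath$. Let $u$ extend $v$ by giving weight $a_i$ to a copy of $\check\imath$, for each $i\in I$. Then
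\[\val{u=v}=c\wedge\bigwedge_i\big((b_i\supset b_i)\wedge(b_i\supset(a_i\vee b_i))\big).\]
So $\pi c=\tv{u=v}$ and $\nu c\le\nu\val{u=v}$. By Lemma \ref{separation}, $c$ is consistent. This includes (A5).

\smallskip
(A6): Let $e$ be consistent and $a=\bigvee_ia_i$. Let $u$ give weight $a_i$ to the copy $\check1_i$ of $\check1=s_\one$, and let $u'=u\cup\{\pr{\check1}a\}$. Then $\tv{u=u'}=1$. Also $\tv{\check1_i=s_e}=\tv{\check1=s_e}=\eqv\one e=\pi e$. By (A4), every consistent element $c$ has $\nu c=\n\pi c$. Hence $\val{\check1_i=s_e}\approx\val{\check1=s_e}\approx e$. Now \eqref{meetcong}, (LL) and (A1) give
\[a\wedge e\preceq\val{s_e\in u'}\approx\val{s_e\in u}\approx\bigvee_i(a_i\wedge e).\qedhere\]
\end{proof}

This proves Theorem \ref{main}(ii).

\subsection{Infinite meets}

Every join in $\A$ is the value of a membership statement, which is why (A1) was easy to test. A universal quantifier, on the other hand, ranges over all names, including those only partly equal to the ones we want to test. We deal with this by comparing a name with an equal name whose domain is much richer in elements of weight $\one$.

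Put $\delta a=\pre\one a=\pi a\wedge\n\nu a$. The map $\delta$ is monotone, preserves finite meets, and agrees with $\pi$ on consistent elements.

\begin{lemma}\label{meets}
The map $\delta$ preserves all meets.
\end{lemma}

\begin{proof}
Fix a family $(b_i)_{i\in I}$, where we may assume $|I|\ge2$. Put $b=\bigwedge_ib_i$ and $h=\bigwedge_i\delta b_i$. Then $h\le\pi b$, and we must show that $h\le\delta b$. Let
\[n_i=\{\pr{\check\imath}\one\},\quad N=\{n_i:i\in I\}\cup\{\varnothing\},\quad w=\widehat N,\quad y_0=\{\pr{n_i}{b_i}:i\in I\}\cup\{\pr\varnothing\one\}.\]
The members of $N$ are crisp and denote distinct sets. So for each name $x$ the values $\tv{x=s}$, for $s\in N$, are pairwise disjoint. The properties of $\delta$ give
\begin{equation}\label{inside}
h\wedge\tv{x\in w}\le\delta\val{x\in y_0}.
\end{equation}
We shall also use the following consequence of the formula for $\delta$:
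\begin{equation}\label{dense}
\text{if $h\le\pi c$ and $h\wedge k\le\delta c$ for some dense $k$, then $h\le\delta c$.}
\end{equation}
Finally, let $r=\bigvee\{a:\pi a=0\}$. Then $\pi r=0$, so $r\approx\zero$ by (A4).

\smallskip
\emph{Step 1: $h\le\delta\bigwedge_i(b_i\vee r)$.} For each name $x$ let $t_x=\{\pr{\check\imath}{\val{x=n_i}}:i\in I\}$. These names form a set $T$ disjoint from $N$. Writing $k_i=\tv{x=n_i}$, we get from Lemma \ref{basic}(iv) that
\[\tv{t_x=n_i}=k_i\wedge\bigwedge_{j\ne i}\n k_j=k_i,\qquad\tv{t_x=\varnothing}=\n\bigvee_ik_i\ge\tv{x=\varnothing}.\]
Hence $\tv{t_x\in w}$ is dense, and $\tv{x\in w}\le\tv{t_x=x}$.

Let $y=y_0\cup\{\pr tb:t\in T\}$. For $t\in T$ we have $h\le\pi b\le\tv{t\in y}$, so \eqref{inside} and \eqref{dense} give $h\le\delta\val{t\in y}$. For each $s\in\dom(y)$ there is $t\in T$ with $\tv{t=s}=1$, namely $s$ or $t_s$, and so $\delta\val{s\in\widehat T}=1$. These two facts show that $h\le\tv{y=\widehat T}$. Consider the formula
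\[\Phi(v):=\forall x\exists t\big(t\in v\wedge(x\in w\supset t=x)\big),\]
and let $\varepsilon=\bigwedge\{a\supset c:a\preceq c\}$. This element is consistent and $\pi\varepsilon=1$, so $\delta\varepsilon=1$. For each $x$, both $\val{t_x=t_x}$ and $\val{x\in w\supset t_x=x}$ are meets of elements $a\supset c$ with $a\preceq c$. Therefore $\varepsilon\le\val{\Phi(\widehat T)}$ in $\A$. By (LL),
\[h\le\delta\val{\Phi(y)}.\]

It remains to bound $\val{\Phi(y)}$ from above. Fix $i\in I$ and any name $t$, and put
\[\theta=\val{n_i\in w\supset t=n_i},\qquad\rho=\bigvee_{s\in N\setminus\{n_i\}}\val{s=t}.\]
Then $\val{t\in y}\le b_i\vee\rho$. Since $\pi\theta=\tv{t=n_i}$, we have $\pi(\rho\wedge\theta)=0$. By distributivity,
\[\val{t\in y}\wedge\theta\le b_i\vee(\rho\wedge\theta)\le b_i\vee r.\]
So $\val{\Phi(y)}\le\bigwedge_i(b_i\vee r)$, which completes Step 1.

\smallskip
\emph{Step 2: removing $r$.} Consider the formula
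\[\psi(x):=x\in y_0\vee(x\in w\supset\bot)\vee\varnothing\in s_b.\]
By normality, $\val{\psi(n_i)}=b_i$. For every $x$ we have $h\le\tv{\psi(x)}$ and $\delta\val{x\in w\supset\bot}=\n\tv{x\in w}$. So \eqref{inside} and \eqref{dense}, with $k=\tv{x\in w}\vee\n\tv{x\in w}$, give $h\le\delta\val{\psi(x)}$. Step 1 holds for every family. Applied to the set of values of $\psi$, it yields
\[h\le\delta\val{\forall x(\psi(x)\vee\varnothing\in s_r)}.\]
Since $\tv{s_r=s_\zero}=1$, we may replace $s_r$ by $s_\zero$, by (LL). Thus $h\le\delta\val{\forall x\,\psi(x)}\le\delta b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
We have (c)$\Rightarrow$(b) by Theorem \ref{representation}(i), and (b)$\Rightarrow$(a) by part (i). Assume (a). By Lemma \ref{principal}, the map $\pi$ of this section can be chosen sound, with every $\nu a$ regular, and with $H$ Boolean in the classical case. By Lemma \ref{weak} and Theorem \ref{representation}(ii), it suffices to prove (A2).

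Let $b=\bigwedge_ib_i$ and $h=\bigwedge_i\pre a{b_i}$. Clearly $\pre ab\le h\le\pi a\to\pi b$. By Lemma \ref{meets},
\[h\wedge\pi a\wedge\n\nu a\le\bigwedge_i\delta b_i=\delta b\le\n\nu b.\]
Hence $h\wedge\nu b\wedge\n\nu a\le\n\pi a\le\nu a$, so this element is $0$. By regularity, $h\wedge\nu b\le\nu a$. Thus $h\le\pre ab$.
\end{proof}

\section{Consequences for paraconsistent models}

Following \cite{JTV}, a \emph{designated $\co$-algebra} is a designated algebra with these properties. A join equals $\one$ only if one of its terms does, and a meet equals $\zero$ only if one of its terms does. The element $a\Rightarrow b$ is $\zero$ if $a\ne\zero=b$, and $\one$ otherwise. Finally, $\one^*=\zero$, $a^*=a$ for $a\in D\setminus\{\one\}$, and $a^*=\one$ for $a\notin D$. The only ultrafilter of such an algebra is $\A\setminus\{\zero\}$. We can now say exactly how far the ultrafilter hypothesis of \cite{JTV} can be relaxed.

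\begin{coro}
A designated $\co$-algebra $(\A,D)$ validates $\Z$ if and only if $D=\A\setminus\{\zero\}$ or $D=\{\one\}$.
\end{coro}

\begin{proof}
Let $\pi:\A\to2$ send exactly the non-zero elements to $1$. This is a Heyting map. Collapsing the elements other than $\zero$ and $\one$ to $\frac12$ is a complete homomorphism into $\T(2,0,1)$ if $D=\A\setminus\{\zero\}$, and into $\T(2,1,1)$ if $D=\{\one\}$. In both cases every axiom has a non-zero value, by Theorems \ref{representation}(i) and \ref{axioms}. This value is $\one$, since implications take only the values $\zero$ and $\one$. For \textsf{Infinity} we also use $\zero^*=\val{\varnothing\in\check\omega}=\one$.

For any other $D$ there are $a\in D\setminus\{\one\}$ and $b\notin D\cup\{\zero\}$. Then $a\approx b$, whereas $\eqv{a^*}{b^*}=\eqv a\one=0$. So (A3) fails, and by Lemma \ref{weak} some axiom has value $\zero$.
\end{proof}

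Theorem \ref{main}(ii) also rules out some familiar logics. In the three-valued logic $\mathbf{LFI1}$ one has $\frac12\supset\frac12=\frac12=(\frac12)^*$, so no sound Heyting map satisfies (A5). For normal classical designated algebras, (A4) says that $\Z$ forces the law $\varphi\vee\neg\varphi$, so truth-value gaps are impossible. The next observation shows that the change to Extensionality made in \cite{JTV} is needed throughout our class.

\begin{observation}
Let $(\A,D)$ be normal and positive. If $\forall x\forall y(\forall z(z\in x\leftrightarrow z\in y)\to x=y)$ is valid in $\VA$, then so is every sentence $(\varphi\wedge\neg\varphi)\to\bot$.
\end{observation}

\begin{proof}
Choose a sound $\pi$ sending the value of this axiom to $1$. For every $a\in\A$,
\[\pi a\le\tv{\forall z(z\in s_a\leftrightarrow z\in s_\one)}\le\tv{s_a=s_\one}\le\n\nu a.\qedhere\]
\end{proof}

\section{The role of the hypotheses}

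\subsection{Arbitrary connectives}

A finite list of first-order or higher-order conditions on $(\A,D)$ can be checked mechanically when $\A$ is finite. The following theorem therefore shows that no such list describes all the designated algebras that validate $\Z$.

\begin{teo}\label{undecidable}
It is undecidable whether a finite designated algebra validates $\Z$. This remains so when its lattice is a power set and $D$ is an ultrafilter.
\end{teo}

\begin{proof}
It is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of the plane \cite{GK}. Given the tiles, we construct a designated algebra which validates $\Z$ exactly when there is no such tiling.

\smallskip
\emph{Rows.} The \emph{letters} are three \emph{initial} letters $f_i$, for $i\in\mathbb Z/3$, and the quadruples $(\tau,\kappa,i,j)$, where $\tau$ is a tile, $\kappa$ is a colour, $i\in\mathbb Z/3$ and $j\in\{0,1\}$. We call $i$ the \emph{index} of the letter. We allow $j=1$ only if the right colour of $\tau$ is $\kappa$, and we then call the letter \emph{final}.

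Write $sRt$ if $t=(\tau,\kappa,i,j)$ has the same index as $s$, and one of the following holds: $s$ is initial and the left colour of $\tau$ is $\kappa$; or $s$ is a non-final quadruple with the same $\kappa$ whose tile fits to the left of $\tau$. Write $sSt$ if the index of $t$ exceeds that of $s$ by $1$, and either both letters are initial, or both are quadruples with the same $j$ and the tile of $t$ fits above that of $s$.

A \emph{row} is an $R$-chain from an initial letter to a final letter. A \emph{successor} of a word is a word of the same length to which it is related by $S$ letter by letter. Call a set of rows \emph{closed} if it is non-empty and contains a successor of each of its members. There are finitely many rows of each length, so a closed set exists if and only if there is a doubly periodic tiling.

\smallskip
\emph{The algebra.} Let $X$ consist of four symbols $d,g,c,m$ and two symbols $h_t,v_t$ for each letter $t$. Let $\A=\mathcal P(X)$ and $D=\{a:d\in a\}$. Put $k=\{d,m\}$ and $\bar t=\{h_t,v_t,m\}$. Say that $b$ is \emph{good for $t$} if $h_t\in b$, and either $t$ is final or $m\notin b$.

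Define $k^*=\zero$, and $a^*=k$ for $a\ne k$. Let $k\Rightarrow k=X\setminus\{m\}$. For all other pairs:
\begin{itemize}
\item $m\notin a\Rightarrow b$;
\item $g\in a\Rightarrow b$ iff $c\notin b$;
\item $d\notin a\Rightarrow b$ iff $g\in a$, $c\in b$ and $m\notin b$.
\end{itemize}
These three rules also hold for $k\Rightarrow k$. For $(a,b)\ne(k,k)$, the symbols $h_s,v_s,c$ belong to $a\Rightarrow b$ only if $a=\bar t$ for some letter $t$, and then:
\begin{itemize}
\item $h_s\in a\Rightarrow b$ iff $sRt$ and $b$ is good for $t$;
\item $v_s\in a\Rightarrow b$ iff $v_{t'}\in b$ for some $t'$ with $tSt'$ or $t'St$;
\item $c\in a\Rightarrow b$ iff $t$ is initial, $b$ is good for $t$, and $v_{t'}\in b$ for some $t'$ with $tSt'$.
\end{itemize}
We record three facts. First, $m\in\val{u=u'}$ iff $u=u'=\varnothing$. Second, $a\supset b=a\Rightarrow b$ when $a,b\ne k$. Third, if $\val{u=u'}$ contains some $h_s$, some $v_s$, or $c$, then all weights of $u$ and $u'$ have the form $\bar t$. For the last fact, notice that $k\supset k$ is included in $\zero\Rightarrow\zero$.

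\smallskip
\emph{The axioms other than $\Ext$ are valid.} Both $\zero\Rightarrow a$ and $a\Rightarrow\zero$ always contain $d$. So $\varnothing$ is a witness for \textsf{Pairing}, \textsf{Union}, \textsf{Power Set} and \textsf{Separation}. The name $x=s_{\{d\}}$ is a witness for \textsf{Infinity}, since $d\in\zero^*$ and $g\notin\val{w\in x}$ for all $w$. For $v\ne\varnothing$ the value $\val{v\in x}$ never contains $m$, so it is neither $k$ nor any $\bar t$. Hence the consequent of \textsf{Collection} omits $c$. If the consequent of \textsf{Foundation} contains $c$, then so does every $\val{\varphi(x)}$, and the antecedent omits $g$. Thus both schemes are valid.

\smallskip
\emph{A closed set $P$ refutes $\Ext$.} Code the empty word by $\varnothing$, and put $\code{t\sigma}=\{\pr{\code\sigma}{\bar t}\}$. Let $x=\bigcup_{\rho\in P}\code\rho$. This is a name, because the second letter of a row determines the first. None of the weights involved contains $d$ or $c$. So values of membership in these names differ from $k$ and omit $c$.

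By induction on length, $h_s\in\val{\code\sigma=\code\sigma}$ whenever $s\sigma$ is a terminal segment of a row. Likewise, every $v_s$ lies in $\val{\code\sigma=\code{\sigma'}}$ whenever $\sigma'$ is a successor of $\sigma$. Hence for $f_i\sigma\in P$ the value $\val{\code\sigma\in x}$ contains $h_{f_i}$ and $v_{f_{i+1}}$, and omits $m$. So $\val{x=x}$ contains $c$ and omits $m$. The antecedent of $\Ext$ for the pair $x,x$ contains $g$, and the axiom fails.

\smallskip
\emph{A failure of $\Ext$ gives a closed set.} A \emph{path} in $u$ is a sequence $u=u_0,\dots,u_n$ with $u_l\in\dom(u_{l-1})$. It \emph{spells} $t_1\dots t_n$ if $u_{l-1}(u_l)=\bar t_l$ for all $l$. Every path extends to a maximal one. We claim:
\begin{enumerate}
\item[(1)] If $h_s\in\val{u=u'}$, and $s$ is final or $u\ne\varnothing$, then every maximal path in $u$ spells a word $\sigma$ such that $s\sigma$ is an $R$-chain ending in a final letter.
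\item[(2)] If $v_s\in\val{u=u'}$ and a path in $u$ spells $t_1\dots t_n$, then a path in $u'$ spells some $t'_1\dots t'_n$ with $t_lSt'_l$ or $t'_lSt_l$ for each $l$.
\end{enumerate}
We prove both by induction on $u$, the case $u=\varnothing$ being trivial. Let $z\in\dom(u)$ have weight $\bar t$. In (1), $sRt$ holds and $\val{z\in u'}$ is good for $t$, so $h_t\in\val{z=z'}$ for some $z'\in\dom(u')$. If $z=\varnothing$, then $z'=\varnothing$, because $\zero$ is good for no letter. In that case $m\in\val{z\in u'}$, and so $t$ is final. Thus the induction hypothesis applies to $t,z,z'$. In (2), there is $z'\in\dom(u')$ of weight $\overline{t'}$, with $tSt'$ or $t'St$, such that $v_{t'}\in\val{z=z'}$. Again the induction hypothesis applies.

If $\Ext$ fails, there are names $x,y$, not both empty, with $c\in\val{x=y}$. Apply the same two arguments, using the rule for $c$ at the first step. The first shows that every maximal path of positive length in $x$ or $y$ spells a row. The second shows that for a row $t_1\dots t_n$ spelled in one of the two names, the other spells a word $t'_1\dots t'_n$ as in (2), with $t_1St'_1$. This word is an initial segment of a row, and indices are constant along rows. Hence $t_lSt'_l$ for all $l$. In particular, $t'_n$ is final and the word is a row. So the rows spelled in $x$ or $y$ form a closed set.
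\end{proof}

\subsection{Negations that are not stable}\label{sharp}

For infinite algebras, stability cannot be omitted from the equivalence of (a) and (b) in Theorem \ref{main}(iii).

\begin{teo}\label{example}
There is a normal positive designated algebra which validates $\Z$ and has no sound admissible map.
\end{teo}

\begin{proof}
Fix a non-principal ultrafilter on $\omega$, and let `a.e.' refer to it. Let $H$ be the algebra of open subsets of $\omega\cup\{\infty\}$, where a set is open if it omits $\infty$ or contains a.e.\ $n$. Let $L$ be the chain $0<\ell_\omega<\dots<\ell_1<\ell_0<1$. Call $f\in L^\omega$ \emph{bounded} if, for some $k<\omega$, we have $f\ge\ell_k$ a.e.

Let $\A$ consist of the triples $a=(f,p,q)\in L^\omega\times2\times2$ such that: $p=1$ implies $f\ne0$ a.e.; $q=1$ implies that $f$ is bounded; and $f=1$ a.e.\ implies $q=1$. This is a sublattice of the product, hence distributive. It is also complete. A join is computed coordinatewise, raising $q$ if necessary, and a meet is computed coordinatewise, lowering $p$ and $q$ if necessary. Define open sets
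\[\pi a=\{n:f(n)\ne0\}\cup\{\infty:p=1\},\qquad\nu a=\{n:f(n)\ne1\}\cup\{\infty:q=0\}.\]
For $O\in H$, let $O^\sharp$ be the triple in which $f$ is the characteristic function of $O\cap\omega$, $p=1$ iff $\infty\in O$, and $q=1$ iff $f=1$ a.e. Put
\[a\Rightarrow a'=(\pi a\to\pi a')^\sharp,\qquad a^*=(\nu a)^\sharp,\qquad D=\pi^{-1}(1).\]
Then $\pi$ is a Heyting map with $\pi(a^*)=\nu a$, and $(\A,D)$ is normal and positive.

Condition (A4) is immediate. The elements $O^\sharp$ are closed under all meets and satisfy $\nu(O^\sharp)=\n O$. This gives (A3), and the consistency of all meets of elements $a\supset a'$. Next, $n\in\pre a{a'}$ iff $f(n)\ne0$ implies $f'(n)\ne0$ and $f(n)=1$ implies $f'(n)=1$. Also $\infty\in\pre a{a'}$ iff this holds for a.e.\ $n$, and $p\le p'$ and $q\le q'$. Non-empty joins in $L$ are attained, so (A1) follows. The same description gives (A2) for every family $(f_i,p_i,q_i)$ such that
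\begin{equation}\label{bounded}
\text{if all $q_i=1$, then $\textstyle\bigwedge_if_i$ is bounded.}
\end{equation}
This includes all finite families. The first coordinate of a consistent element takes only the values $0$ and $1$, and the two sides of (A6) are then equal. So $\pi$ is weakly admissible.

We now show that each family $(\val{\varphi(x)})_x$ satisfies \eqref{bounded}. Write $a(n)$ for $f(n)$. For each $n$ choose a name $x_n$ such that $\val{\varphi(x_n)}(n)$ is either less than $\ell_n$ or equal to $\val{\forall x\,\varphi(x)}(n)$. Let $x$ be a name with domain $\bigcup_n\dom(x_n)$ such that $x(z)(n)=x_n(z)(n)$, where the right side is read as $0$ for $z\notin\dom(x_n)$. The $n$-th value of each operation depends only on the $n$-th values of its arguments, and $(a\supset a')(n)=1$ when $a(n)=0$. By induction on formulas, $\val{\varphi(x)}(n)=\val{\varphi(x_n)}(n)$ for all $n$. If $\val{\varphi(x)}$ has $q=1$, its first coordinate is bounded, so the first alternative in the choice of $x_n$ fails a.e. Then the first coordinate of $\val{\forall x\,\varphi(x)}$ is bounded, as required. By Theorem \ref{axioms}, $\Z$ is valid.

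Finally, let $a_k=(\ell_k,1,1)$ for $k<\omega$, with constant first coordinate, and let $a=\bigwedge_ka_k=(\ell_\omega,1,0)$. Then $a_0\preceq a_k$ for all $k$, but $\infty\notin\pre{a_0}a$. So the element $\bigwedge_k(a_0\supset a_k)\Rightarrow(a_0\supset a)$ is not in $D$. Every admissible map sends this element to $1$, so none is sound.
\end{proof}

\section{Comparison with other models}

The closest result is that of \cite{JTV}, from which we take the assignment function and the theory $\Z$. The collapse of a $\co$-algebra onto $\mathrm{PS}_3$ also appears there. In all the paraconsistent models of that paper, equality is two-valued. Over $\T(H,\alpha,\beta)$, the value $\tv{u=v}$ ranges over the whole of $H$, as it does in forcing. On the four three-element algebras, $\supset$ is the two-valued implication of Titani's lattice-valued set theory \cite{Titani}.

The use of pairs of truth-values goes back to the twist structures of Fidel and Vakarelov. Carnielli and Coniglio \cite{CC} built twist-valued universes over all complete Boolean algebras, including a twist version of $\mathrm{PS}_3$. Up to a change of coordinates, that algebra is $\T(H,0,1)$ with $H$ Boolean. They use the standard interpretation of equality, and they obtain $\ZFC$ in the language without the paraconsistent negation. Here the schemes and Leibniz's law hold for all formulas.

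Other approaches change more of the setting. Jockwich Martinez \cite{Jockwich} adapts the interpretation of $\in$ and $=$ to the Logic of Paradox, whose conditional lacks modus ponens. Khomskii and Oddsson \cite{KO} develop a four-valued set theory with both gaps and gluts. Their axioms differ from those of $\Z$, so our exclusion of gaps does not apply to it. Figallo-Orellano \cite{FO} uses Fidel structures, where negation is not an operation and Leibniz's law is imposed on the valuations. These papers construct models. To our knowledge, neither a converse such as Theorem \ref{main}(ii)--(iii) nor the undecidability in Theorem \ref{undecidable} has appeared before.

\section{Open questions}

Table \ref{summary} collects what we have proved about Question 4 of \cite{JTV}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Designated algebras&Validity of $\Z$\\
\hline
normal, classical&iff Theorem \ref{main}(iii)(c) holds with $H$ Boolean\\
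normal, stable&iff Theorem \ref{main}(iii)(c) holds\\
normal, positive, finite&iff there is a sound admissible map\\
normal, positive&admissibility suffices; weak admissibility is necessary\\
arbitrary, finite&undecidable\\
\hline
\end{tabular}
\medskip
\caption{Conditions for $\VA\models_D\Z$.}\label{summary}
\end{table}

We do not have an exact criterion in the fourth row. Theorem \ref{example} shows that such a criterion must take into account which infinite meets arise as values of formulas.

\medskip
\textbf{Question 1}. Is there an algebraic characterization for infinite normal positive designated algebras whose negation is not stable?
\medskip

Normality plays no part in \S\ref{sufficiency}. In \S\ref{necessity} it supplies the crisp names on which the tests are run.

\medskip
\textbf{Question 2}. Which positive designated algebras validate $\Z$ without being normal?

\end{document}
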